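# Gradients generate all vector fields: a proof by rescaling one bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazandjian, Mohsen and Pozzoli proved that on a compact pseudo-Riemannian manifold every vector field is a linear combination of iterated Lie brackets of gradients, of bounded depth. We prove this, with depth one, in a few lines. The bracket $[\nabla e^{h+f},\nabla e^{h-f}]$ is the sum of a part linear in $f$ and the cubic part $2e^{2h}g(\nabla f,\nabla f)\nabla f$. Doubling $f$ separates the two parts, and the cubic parts span all vector fields. For a Riemannian manifold that immerses in $\mathbb R^N$, the same formula shows that $2N+2$ brackets suffice, where the previous bound was $3N$.

## 1. The theorem and earlier proofs

All objects are smooth and real. Let $M$ be an $n$-dimensional manifold, and let $g=\langle\cdot,\cdot\rangle$ be a non-degenerate symmetric bilinear form on $TM$, of any signature. The gradient is defined by $\langle\nabla f,v\rangle=df(v)$. A *gradient bracket* is a vector field $[\nabla a,\nabla b]$ with $a,b\in C^\infty(M)$. A constant multiple of a gradient bracket is again a gradient bracket. We write
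$$V_f=\langle\nabla f,\nabla f\rangle\,\nabla f .$$

**Theorem 1.** *If $M$ is compact, there is an integer $k$ such that every vector field on $M$ is a sum of $k$ gradient brackets.*

Let $\mathfrak L_g^m$ be the real span of the iterated brackets of gradients of depth at most $m$. The main theorem of Kazandjian, Mohsen and Pozzoli [KMP] says that $\mathfrak L_g^m$ contains every vector field for some $m$. Theorem 1 gives this with $m=1$. If the recursive definition of $\mathfrak L_g^m$ in [KMP] is read literally, so that each step adds only one bracket, Theorem 1 gives it with $m=k$.

### Earlier work

Beauchard and Pozzoli [BP] proved an approximate version on flat tori and Euclidean spaces. The proof in [KMP] constructs a differential operator with surjective symbol and uses elliptic theory to show that $\mathfrak L_g^1$ has finite codimension. It concludes with Grabowski's classification of maximal subalgebras of finite codimension [G].

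The simplest earlier proof I know is due to Abdelgalil and Georgiou [AG, Proposition 1]. They show that $3N$ gradient brackets suffice on any Riemannian manifold that immerses in $\mathbb R^N$, and likewise for horizontal fields of a distribution. Their proof rests on the identity
$$uV_f=-\tfrac14[\nabla(uf^2),\nabla f]-\tfrac1{12}[\nabla u,\nabla(f^3)]-\tfrac14[\nabla(f^2),\nabla(uf)].\tag{AG}$$
They verify it by expanding the three brackets into nine terms, seven of which cancel for these particular coefficients. They then take a Whitney immersion $(f_1,\dots,f_N)$ and invert a positive definite Gram operator to write any vector field as $\sum u_iV_{f_i}$.

That last step uses positivity, since $V_f$ vanishes wherever $\nabla f$ is null. They remark that their results extend to indefinite metrics, because (AG) still holds, but do not write out the extension.

### What is new

The depth-one statement, and the plan of showing that every field $uV_f$ is a sum of gradient brackets, are due to [AG]. The contribution here is a simpler way to carry out that step, which is the only non-routine one.

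- **One bracket is computed, by one use of the Leibniz rule.** The unwanted terms are linear in $f$ and the wanted term is cubic, so rescaling separates them. There is no three-term identity to find and no term-by-term cancellation to check.
- **The rest is a local frame and a partition of unity.** This treats all signatures at once. No immersion theorem, Gram operator, elliptic theory or classification of subalgebras is used.
- **The resulting identity has two brackets instead of three.** As a by-product, the bound $3N$ of [AG] becomes $2N+2$ (Theorem 2).

Section 2 is the complete proof of Theorem 1.

## 2. Proof of Theorem 1

**Step 1: every field $uV_f$ is a sum of four gradient brackets.** We have $\nabla e^a=e^a\nabla a$ and $da(\nabla b)=db(\nabla a)=\langle\nabla a,\nabla b\rangle$. So the Leibniz rule $[\varphi X,\psi Y]=\varphi\psi[X,Y]+\varphi(X\psi)Y-\psi(Y\varphi)X$ gives
$$[\nabla e^a,\nabla e^b]=e^{a+b}\Big([\nabla a,\nabla b]+\langle\nabla a,\nabla b\rangle(\nabla b-\nabla a)\Big).$$
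With $a=h+f$ and $b=h-f$, this reads
$$[\nabla e^{h+f},\nabla e^{h-f}]=2e^{2h}\Big(\underbrace{[\nabla f,\nabla h]-\langle\nabla h,\nabla h\rangle\nabla f}_{\text{linear in }f}\;+\underbrace{V_f}_{\text{cubic in }f}\Big).\tag{1}$$
Doubling $f$ multiplies the linear part by $2$ and the cubic part by $8$. Hence
$$[\nabla e^{h+2f},\nabla e^{h-2f}]-2\,[\nabla e^{h+f},\nabla e^{h-f}]=12\,e^{2h}\,V_f.\tag{2}$$
Every positive function has the form $12e^{2h}$. Every function is a difference of two positive ones, since $u=(1+u+u^2)-(1+u^2)$. This proves Step 1.

**Step 2: every vector field is a sum of boundedly many fields $uV_f$.** Given $x\in M$, diagonalize $g_x$ to get a basis $v_1,\dots,v_n$ of $T_xM$ with $\langle v_i,v_i\rangle=\pm1$. Choose $f_i\in C^\infty(M)$ with $\nabla f_i(x)=v_i$, by cutting off linear functions in a chart. Then $V_{f_i}(x)=\pm v_i$, so $V_{f_1},\dots,V_{f_n}$ is a frame on a neighbourhood of $x$.

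Cover $M$ by $r$ such neighbourhoods and fix a subordinate partition of unity $\rho_1,\dots,\rho_r$. Given a vector field $X$, expand $\rho_jX$ in the $j$-th frame. The coefficients vanish outside $\operatorname{supp}\rho_j$, so they extend by zero to smooth functions on $M$. Thus $X=\sum_j\rho_jX$ is a sum of $nr$ fields of the form $uV_f$. By Step 1, the theorem holds with $k=4nr$. ∎

## 3. A by-product: fewer brackets

By (2), the field $uV_f$ is a sum of only two gradient brackets when $u>0$. In the Riemannian case, one extra function makes all the coefficients positive.

**Theorem 2.** *Let $(M,g)$ be a Riemannian manifold, not necessarily compact, that admits a smooth immersion into $\mathbb R^N$. Then every vector field on $M$ is a sum of $2N+2$ gradient brackets.*

The immersion need not be isometric.

*Proof.* Let $f_1,\dots,f_N$ be the components of the immersion. Put $f_0=-(f_1+\dots+f_N)$ and $V_i=V_{f_i}$. By (2), it suffices to write a given vector field as
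$$X=\sum_{i=0}^N u_iV_i\qquad\text{with smooth functions }u_i>0 .$$
Such representations can be glued by a locally finite partition of unity, which preserves positivity. So it suffices to find one near each point $x$.

The vectors $\nabla f_0(x),\dots,\nabla f_N(x)$ span $T_xM$, so $X(x)$ is a linear combination of them. Their sum is zero, so we may add a large constant to all the coefficients and make them positive. Since $g$ is positive definite, $V_i(x)$ is a positive multiple of $\nabla f_i(x)$; this holds trivially when $\nabla f_i(x)=0$. Hence the $V_i(x)$ span $T_xM$, and $X(x)=\sum c_iV_i(x)$ with constants $c_i>0$.

Some $n$ of the $V_i$ form a frame near $x$. The coefficients of $X-\sum c_iV_i$ in this frame are smooth and vanish at $x$. Adding them to the corresponding $c_i$ gives a representation of $X$ whose coefficients are smooth and positive near $x$. ∎

The bound $2N+2$ is smaller than $3N$ whenever $N\ge3$, and so for every closed manifold of dimension $n\geq2$. Such a manifold immerses in $\mathbb R^{2n-1}$ by Whitney's theorem [W], which gives $4n$ brackets in place of $6n-3$.

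The proof also covers the horizontal setting of [AG, Proposition 1]. Replace $TM$ by a subbundle $H$ with an inner product, $\nabla$ by the horizontal gradient, and $n$ by the rank of $H$. Then every section of $H$ is a sum of $2N+2$ brackets of horizontal gradients.

## 4. Remarks

**Why exponentials.** Classically, the principal symbol of a linear differential operator $D$ is read off from the top coefficient of the polynomial $t\mapsto e^{-tf}D(e^{tf})$. Multiplication by $e^{-tf}$ need not preserve the image of $D$, so the symbol need not lie in that image. For the bilinear operator $(a,b)\mapsto[\nabla a,\nabla b]$, the factor $e^{-tf}$ can be placed in the second argument instead. The symbol then lies in the span of the values of the operator. This is why the symbol computation of [KMP] needs elliptic theory, while (1) does not.

Formula (1) is also analogous to the identity behind Nash's twist [N],
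$$\big(d(w\cos f)\big)^2+\big(d(w\sin f)\big)^2=(dw)^2+w^2(df)^2,$$
in which the oscillating factors cancel and leave an arbitrary positive coefficient.

**Relation to (AG).** Formula (1) also explains the coefficients in (AG). Put $w=e^h$, replace $f$ by $tf$, and compare the Taylor coefficients of $t^3$. This gives
$$3[\nabla(wf),\nabla(wf^2)]-[\nabla w,\nabla(wf^3)]=6w^2V_f .$$
Setting $w=1+su$ and differentiating at $s=0$ gives (AG).
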